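\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{corr}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{corr*}{Corollary}

\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Pone}{\mathbb{P}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ul}{\underline}

\title{A Short Proof of Bachmann's Conservativity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

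\begin{document}
\maketitle

\begin{abstract}
Over a perfect field $k$ of finite $2$-étale cohomological dimension, Bachmann
proved that the motive functor $M: \SH(k) \to \DM(k)$ detects the connectivity of
compact spectra. It is therefore conservative on them, and injective on Picard
groups. We give a short proof, which works integrally in every characteristic and
applies to all connective and slice-connective spectra. The description of the
slice filtration by transfers is replaced by a computation of three residues on the
projective line. We also deduce the variant for orderable fields.
\end{abstract}

\section{Introduction}

In topology, a bounded below spectrum without integral homology is contractible,
because its lowest homotopy group is also its lowest homology group. Over a perfect
field $k$, singular chains are replaced by the functor $M: \SH(k) \to \DM(k)$, and
the Hurewicz theorem becomes weaker: the lowest homotopy module of $ME$ is only the
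quotient of that of $E$ by the Hopf map $\eta$. Bachmann \cite{bachmann} showed that
conservativity survives under finiteness hypotheses. The aim of this note is to
prove his theorem more simply.

\begin{thm*}[Conservativity I; see Theorem \ref{thm:I}]
Suppose that $k$ is perfect and $\cd_2(k) < \infty$. Let $E \in \SH(k)$ be compact,
or more generally connective and slice-connective. If $ME \in \DM(k)_{\ge n}$, then
$E \in \SH(k)_{\ge n}$. In particular, $ME \simeq 0$ implies $E \simeq 0$.
\end{thm*}

\begin{corr*}[Pic-injectivity; see Corollary \ref{corr:pic}]
For such $k$, the map $Pic(\SH(k)) \to Pic(\DM(k))$ is injective.
\end{corr*}

The theorem contains both cases of \cite[Theorem 16]{bachmann}. In the non-compact
case it is assumed there that the exponential characteristic acts invertibly on $E$;
we do not need this.

Let us recall where the difficulty lies. One may take $E$ effective and
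$0$-connective, and has to show that $F_* = \ul\pi_0(E)_*$ is zero if
$F_* = \eta F_*$. Let $L/k$ be a finitely generated field. By the Milnor conjecture,
the symbols $[a_1]\cdots[a_j]$ then annihilate $F_0(L)$ once $j$ exceeds the
transcendence degree of $L$ by a fixed amount. As $E$ is effective, $F_0$ generates
$F_*$, and one would like to conclude that $F_j(L) = 0$ in the same range. However,
the homotopy submodule generated by $F_0$ need not be spanned by symbols times
sections of $F_0$.

Bachmann's solution is to describe this submodule: it is spanned by the transfers of
such products along finite field extensions. In characteristic zero he obtains this
from a theorem of Levine on the slice filtration \cite{levine-gw}. For the integral
statement in positive characteristic he builds the submodule by hand, using twisted
transfers and Rost--Schmid complexes \cite[Appendix B]{bachmann}. Bondarko
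\cite{bondarko} sketches a second proof for compact spectra, with the characteristic
inverted, which rests on Levine's convergence theorem for the slice tower
\cite{levine-conv}. Extensions building on \cite{bachmann} are found in
\cite{bondarko}, \cite[Section 8]{totaro-torus} and \cite[Proposition 2.3.12]{abh}.

We keep Bachmann's outer argument, but never describe the submodule generated by
$F_0$. Instead we write down the \emph{largest} submodule $N_* \subset F_*$ which
vanishes in the desired range. It is defined by a condition at field-valued points.
This makes it evident that $N_*$ is a sheaf and, in the situation above, that it
contains $F_0$. The one substantial point is the homotopy invariance of $F_*/N_*$.
For this we multiply a section over $\Pone \setminus \{1\}$ by the symbol of the
coordinate, and inspect the result at $0$, $1$ and $\infty$. That device is familiar
from Totaro's cubical comparison of higher Chow groups with Milnor $K$-theory
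\cite{totaro-milnor}. A vanishing condition of a similar kind to ours appears in
\cite{bh}, under the name ``weight-bounded''.

The proof of Conservativity I quotes Morel's foundational results on strictly
invariant sheaves, Déglise's description of the heart of $\DM(k)$, and standard facts
about quadratic forms, including the Milnor conjecture. The original proof relies on
these theorems as well. Beyond their statements, we make no use of transfers,
Rost--Schmid complexes or the slice tower. The characteristic enters only in the
bound on powers of the fundamental ideal (Lemma \ref{lemm:forms}).

For orderable fields, Bachmann supplements $M$ with a real motive $M_\sigma[1/2]$ for
each ordering $\sigma$. Our argument, followed by a computation with trace forms,
gives this version too.

\begin{thm*}[Conservativity II; see Theorem \ref{thm:II}]
Suppose that $k$ has characteristic zero and $\cd_2(k(\sqrt{-1})) < \infty$. A
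connective and slice-connective spectrum over $k$ vanishes if its motive and all its
real motives do.
\end{thm*}

The paper is arranged as follows. Section \ref{sec:hurewicz} lists the facts about
homotopy modules that we use, and derives the Hurewicz theorem. Section
\ref{sec:submodule}, which contains the new argument, constructs $N_*$. Section
\ref{sec:conservativity} deduces the main theorem, and Section \ref{sec:real} treats
orderable fields.

\paragraph{Notations and Conventions}
The field $k$ is always perfect. The letter $L$ denotes a finitely generated
extension of $k$, and $d(L)$ its transcendence degree. Sheaves are Nisnevich sheaves
of abelian groups on $Sm(k)$. They are extended by colimits to essentially smooth
schemes such as $\Spec L$ and $\Pone_L$. Evaluation at a field, or at a henselian
local ring of a smooth scheme, is exact. The pullback of a section $y$ to a point $x$
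is written $y(x)$.

We use the homotopy $t$-structures, indexed homologically. A spectrum is
\emph{connective} if it lies in $\SH(k)_{\ge m}$ for some $m \in \ZZ$. It is
\emph{effective} if it lies in the localising subcategory generated by the
$\Sigma^\infty X_+$ with $X \in Sm(k)$. We call $E$ \emph{slice-connective} if
$E \wedge \Gm^{\wedge m}$ is effective for some $m$. The sphere spectrum is $S$.

\section{The Motivic Hurewicz Theorem}
\label{sec:hurewicz}

A sheaf $G$ is \emph{strictly invariant} if all the presheaves $H^i(-,G)$ are
$\Aone$-invariant. Let $\Omega G(X)$ be the kernel of
$G(X \times \Gm) \to G(X \times \{1\})$. A \emph{homotopy module} is a family
$F_* = (F_r)_{r \in \ZZ}$ of strictly invariant sheaves with isomorphisms
$F_r \cong \Omega F_{r+1}$. We use the following results of Morel.

\begin{itemize}
\item[(M1)] The homotopy $t$-structure on $\SH(k)$ is non-degenerate, the functor
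$-\wedge\Gm$ is $t$-exact, and $\Sigma^\infty X_+ \in \SH(k)_{\ge 0}$. The heart is
the category of homotopy modules, with kernels and cokernels formed in sheaves. For
$F_*$ in the heart, $[\Sigma^\infty X_+, F_*[i]] = H^i(X, F_0)$. For connected $X$,
the map $F_r(X) \to F_r(k(X))$ is injective. See \cite[Section 5.2]{morel-trieste}
and \cite[Lemma 6.4.4]{morel-conn}.

\item[(M2)] A homotopy module is a graded module over Milnor--Witt $K$-theory. Thus
each unit $a$ acts by a symbol $[a]$ of degree $1$, and $\eta$ acts with degree $-1$.
The isomorphism $F_r \cong \Omega F_{r+1}$ is multiplication by $[t]$, where $t$ is
the coordinate on $\Gm$, so
\[ F_{r+1}(X \times \Gm) = F_{r+1}(X) \oplus [t]\,F_r(X). \]
The element $\eta$ and the subring $K_0^{MW}(L) = GW(L)$ are central in
$K_*^{MW}(L)$. With $\epsilon = -\langle -1\rangle$, one has $\epsilon^2 = 1$ and
\begin{gather*}
 [a][1-a] = 0, \qquad [a^{-1}] = \epsilon[a], \qquad [a][b] = \epsilon[b][a], \\
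 \eta[a] = \langle a\rangle - 1, \qquad \eta\,(2 + \eta[-1]) = 0.
\end{gather*}
See \cite[Section 6]{morel-trieste} and \cite[Section 3.1]{morel-book}.

\item[(M3)] If $G$ is a sheaf such that $H^0(-,G)$ and $H^1(-,G)$ are
$\Aone$-invariant, then $G$ is strictly invariant. See
\cite[Theorem 5.46]{morel-book}, and \cite{bachmann-strong} for a detailed account.
\end{itemize}

Let $U$ be the right adjoint of $M$. By adjunction, the homotopy sheaves
$\ul h_i(Q)_*$ of a motive $Q$ are the homotopy sheaves of $UQ$. Hence $U$ is
$t$-exact, and its left adjoint $M$ is right $t$-exact. Déglise
\cite[Theorem 1.3.4]{deglise} proved that $U$ is an equivalence from the heart of
$\DM(k)$ to the full subcategory of homotopy modules on which $\eta$ acts as zero.
The next statement is \cite[Theorem 12]{bachmann}; we include its formal proof.

\begin{prop}[Hurewicz] \label{prop:hurewicz}
For $E \in \SH(k)_{\ge 0}$, the unit $E \to UME$ induces an isomorphism
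$\ul\pi_0(E)_*/\eta \cong \ul h_0(ME)_*$.
\end{prop}
\begin{proof}
For $Q$ in the heart of $\DM(k)$ we have
\[ \Hom(\ul h_0(ME)_*, Q) = [ME, Q] = [E, UQ] = \Hom(\ul\pi_0(E)_*/\eta, UQ). \]
Apply Déglise's theorem and the Yoneda lemma.
\end{proof}

\section{Homotopy Modules and Transcendence Degree}
\label{sec:submodule}

Fix a homotopy module $F_*$. We begin with the usual residue map, in the only case
that we need.

\begin{lemm} \label{lemm:residue}
Let $\OO$ be the henselisation of $L[t]$ at $t = 0$, and $K$ its field of fractions.
There is a homomorphism $\partial: F_{r+1}(K) \to F_r(L)$ with kernel $F_{r+1}(\OO)$,
such that $\partial([t]y) = y(0)$ for all $y \in F_r(\OO)$.
\end{lemm}
\begin{proof}
Let $B$ be a smooth $L$-scheme, and let $V \to \Aone_B$ be étale and an isomorphism
over the zero section $B$. Define $\partial_V$ as the composite
\[ F_{r+1}(V \setminus B) \to H^1_B(V, F_{r+1}) \cong H^1_B(\Aone_B, F_{r+1})
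   \cong F_{r+1}(B \times \Gm)/F_{r+1}(B) \cong F_r(B). \]
The first isomorphism is excision and the last is (M2). The middle one comes from the
localisation sequence, since restriction from $\Aone_B$ to $B \times \Gm$ is split
injective on cohomology by strict invariance. The map $\partial_V$ commutes with base
change in $B$, has kernel $F_{r+1}(V)$, and sends $[t]b$ to $b$ for $b \in F_r(B)$.
Taking $B = \Spec L$ and the colimit over $V$, we obtain $\partial$.

Now represent $y$ by a section over some such $V \to \Aone_L$. Pull back $V$ and $y$
along $(t,\lambda) \mapsto \lambda t$. This gives a neighbourhood $V'$ of the zero
section over $B = \Spec L[\lambda]$, and a section $y' \in F_r(V')$. The element
$\partial_{V'}([t]y') \in F_r(L[\lambda])$ has value $\partial([t]y)$ at
$\lambda = 1$, and value $y(0)$ at $\lambda = 0$. These agree because $F_r$ is
$\Aone$-invariant.
\end{proof}

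Fix an integer $c \ge 0$. For $X \in Sm(k)$, let $N_r(X)$ be the group of all
$y \in F_r(X)$ such that
\begin{equation} \label{eq:N}
 [a_1]\cdots[a_j]\, y(x) = 0 \text{ in } F_{r+j}(L)
 \quad\text{whenever}\quad r + j > d(L) + c.
\end{equation}
Here $L$, the point $x \in X(L)$, the length $j \ge 0$ and the units
$a_i \in L^\times$ are all arbitrary.

The groups $N_r(X)$ are stable under pullback. They form a subsheaf of $F_r$, because
field-valued points lift along Nisnevich covers. Let $C_r = F_r/N_r$ be the quotient
sheaf. Multiplication by the symbol of a unit maps $N_r$ into $N_{r+1}$, so symbols
act on $C_*$. Taking $j = 0$ and $x$ a generic point in \eqref{eq:N}, we find that
\begin{equation} \label{eq:range}
 N_r(L) = 0 \quad\text{and}\quad C_r(L) = F_r(L) \qquad\text{for } r > d(L) + c.
\end{equation}

\begin{lemm} \label{lemm:line}
Let $s > d(L) + c$ and $w \in C_s(\Pone_L \setminus \{1\})$. If $w(\infty) = 0$, then
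$w(0) = 0$.
\end{lemm}
\begin{proof}
The function fields of étale $\Pone_L$-schemes have transcendence degree $d(L) + 1$.
By \eqref{eq:range} and the injectivity in (M1), $N_{s+1}$ therefore vanishes on the
small Nisnevich site of $\Pone_L$, and $C_{s+1} = F_{s+1}$ there. If $u$ is the
coordinate on $\Pone_L$, we may thus form
\[ z = [u]\,w \in F_{s+1}(\Pone_L \setminus \{0, 1, \infty\}). \]

For $p = 0, 1, \infty$, let $\OO_p$ be the henselian local ring at $p$ and $K_p$ its
field of fractions. Let $\partial_p$ be the residue of Lemma \ref{lemm:residue} for
the coordinate $u$, $1-u$, $u^{-1}$ respectively. Lift $w$ to elements
\[ w_0 \in F_s(\OO_0), \qquad w_1 \in F_s(K_1), \qquad w_\infty \in F_s(\OO_\infty). \]
Then $z = [u]w_p$ in $F_{s+1}(K_p) = C_{s+1}(K_p)$. Since $F_s(L) = C_s(L)$ and
$[u] = \epsilon[u^{-1}]$, Lemma \ref{lemm:residue} gives
\[ \partial_0 z = w(0), \qquad \partial_\infty z = \epsilon\, w(\infty) = 0. \]
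At $p = 1$, put $b = \partial_1 w_1 \in F_{s-1}(L)$, so that
$w_1 - [1-u]b \in F_s(\OO_1)$. As $[u][1-u] = 0$ and $u$ is a unit of $\OO_1$, we get
\[ z = [u]\,(w_1 - [1-u]b) \in F_{s+1}(\OO_1). \]

So $z$ extends over both $\OO_1$ and $\OO_\infty$. By Nisnevich gluing it extends to
$\Pone_L \setminus \{0\} \cong \Aone_L$, and hence it comes from $F_{s+1}(L)$.
Therefore $w(0) = \partial_0 z = 0$.
\end{proof}

\begin{thm} \label{thm:submodule}
$N_*$ is a homotopy submodule of $F_*$.
\end{thm}
\begin{proof}
\emph{The sheaf $C_r$ is $\Aone$-invariant.} We must show that a section
$y \in C_r(X \times \Aone)$ which vanishes on $X \times \{0\}$ is zero. Let
$(x,\lambda)$ be an $L$-point of $X \times \Aone$, and let
$\alpha = [a_1]\cdots[a_j]$ be a symbol over $L$ with $s = r + j > d(L) + c$. The map
\[ g: \Pone_L \setminus \{1\} \to X \times \Aone, \qquad
   u \mapsto \bigl(x, \lambda/(1-u)\bigr) \]
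sends $\infty$ to $(x,0)$ and $0$ to $(x,\lambda)$. Lemma \ref{lemm:line}, applied to
$w = \alpha\, g^*y$, shows that $\alpha\, y(x,\lambda) = 0$ in $C_s(L) = F_s(L)$.
Consequently every Nisnevich-local lift of $y$ to $F_r$ satisfies \eqref{eq:N}. This
means that $y = 0$.

\emph{The sheaf $N_r$ is strictly invariant.} For a presheaf $G$, let $G'(X)$ be the
kernel of $G(X \times \Aone) \to G(X \times \{0\})$. It is a natural direct summand of
$G(X \times \Aone)$, so $G \mapsto G'$ is exact. Apply this functor to the exact
sequence of presheaves
\[ 0 \to N_r \to F_r \to C_r \to H^1(-,N_r) \to H^1(-,F_r). \]
It kills $F_r$, $C_r$ and $H^1(-,F_r)$, hence also $N_r$ and $H^1(-,N_r)$. Now use
(M3).

\emph{The isomorphism $F_r \cong \Omega F_{r+1}$ identifies $N_r$ with
$\Omega N_{r+1}$.} For $y \in F_r(X)$, we have to see that $y \in N_r(X)$ if and only
if $[t]y \in N_{r+1}(X \times \Gm)$. The forward implication was noted above. For the
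converse, take $L$, $x$ and $\alpha = [a_1]\cdots[a_j]$ as in \eqref{eq:N}. Then
$r + 1 + j > d(L(t)) + c$, so the condition on $[t]y$ at the $L(t)$-point $(x,t)$
yields
\[ [t]\,\alpha\, y(x) = \epsilon^j \alpha\,[t]\, y(x) = 0. \]
Taking the residue at $t = 0$, we obtain $\alpha\, y(x) = 0$.
\end{proof}

\section{Conservativity and Pic-Injectivity}
\label{sec:conservativity}

Let $I(L) \subset GW(L)$ be the ideal of forms of rank zero. It is generated by the
elements $\langle a\rangle - 1$, and maps isomorphically onto the fundamental ideal
of the Witt ring $W(L)$. Theorem \ref{thm:submodule} gives a Nakayama lemma for
$\eta$.

\begin{corr} \label{corr:nakayama}
Let $E \in \SH(k)_{\ge 0}$ be slice-connective, and put $F_* = \ul\pi_0(E)_*$.
Suppose that $F_* = \eta F_*$, and that there is $c \ge 0$ such that $I(L)^j$
annihilates $F_*(L)$ for all $L$ and all $j > d(L) + c$. Then $F_* = 0$.
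\end{corr}
\begin{proof}
Smashing with $\Gm$ only shifts the grading of $F_*$, so we may assume that $E$ is
effective. Form $N_*$ with the given $c$. By Theorem \ref{thm:submodule} and (M1),
$C_* = F_*/N_*$ is a homotopy module. For $j > d(L) + c$ we have
\[ [a_1]\cdots[a_j]\,F_0(L) = [a_1]\cdots[a_j]\,\eta^j F_j(L)
   \subset I(L)^j F_j(L) = 0. \]
Thus $N_0 = F_0$, that is, $C_0 = 0$. It follows that
$[\Sigma^\infty X_+, C_*[i]] = 0$ for all $X$ and $i$. As $E$ is effective,
\[ \Hom(F_*, C_*) = [E, C_*] = 0. \]
In particular the quotient map is zero, so $F_* = N_*$. By \eqref{eq:range},
$F_r(L) = 0$ for $r > d(L) + c$. The maps $\eta: F_{r+1}(L) \to F_r(L)$ are onto, so
$F_r(L) = 0$ for every $r$. Since $L$ was arbitrary, (M1) gives $F_* = 0$.
\end{proof}

The second hypothesis is supplied by the following standard bound.

\begin{lemm} \label{lemm:forms}
If $c = \cd_2(k)$ is finite, then $I(L)^j = 0$ for $j > d(L) + c$.
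\end{lemm}
\begin{proof}
In characteristic different from $2$, we have $\cd_2(L) \le d(L) + c$
\cite[II.4.2]{serre}. The Milnor conjecture \cite{voevodsky,ovv,morel-milnor}
identifies $I(L)^j/I(L)^{j+1}$ with $H^j_{\text{ét}}(L, \ZZ/2)$. So the powers
$I(L)^j$ with $j > d(L) + c$ all coincide. Their intersection is zero by the
Arason--Pfister theorem \cite[\S 23]{ekm}.

In characteristic $2$, we have $[L : L^2] = 2^{d(L)}$ because $k$ is perfect. For
$j > d(L)$, the $2^j$ diagonal entries of a $j$-fold bilinear Pfister form are thus
linearly dependent over $L^2$. The form is then isotropic, and an isotropic Pfister
form is zero in $W(L)$ \cite[\S 6]{ekm}. These forms generate $I(L)^j$.
\end{proof}

\begin{thm}[Conservativity I] \label{thm:I}
Suppose that $k$ is perfect and $\cd_2(k) < \infty$. Let $E \in \SH(k)$ be compact,
or more generally connective and slice-connective. If $ME \in \DM(k)_{\ge n}$, then
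$E \in \SH(k)_{\ge n}$. In particular, $ME \simeq 0$ implies $E \simeq 0$.
\end{thm}
\begin{proof}
The spectra which are both connective and slice-connective form a thick subcategory.
It contains the compact generators $\Sigma^\infty X_+ \wedge \Gm^{\wedge i}$, for
$i \in \ZZ$, and hence all compact objects \cite[Lemma 2.2]{neeman}. So the second
hypothesis on $E$ is indeed the more general one.

Suppose that $E \in \SH(k)_{\ge m}$ with $m < n$. Proposition \ref{prop:hurewicz}
gives $\ul\pi_m(E)_*/\eta = \ul h_m(ME)_* = 0$. By Lemma \ref{lemm:forms}, Corollary
\ref{corr:nakayama} applies to $E[-m]$, and so $E \in \SH(k)_{\ge m+1}$. Induction on
$m$ proves the first assertion. The second follows because the $t$-structure is
non-degenerate.
\end{proof}

Pic-injectivity is now deduced as in \cite[Theorem 18]{bachmann}.

\begin{corr}[Pic-injectivity] \label{corr:pic}
Let $k$ be as in Theorem \ref{thm:I}. An invertible spectrum $E$ with
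$ME \simeq \ZZ$ is equivalent to $S$.
\end{corr}
\begin{proof}
Being invertible, $E$ is compact, so $E \in \SH(k)_{\ge 0}$ by Theorem \ref{thm:I}.
By Proposition \ref{prop:hurewicz}, the map
\[ M: [S,E] = \ul\pi_0(E)_0(k) \to \ul h_0(ME)_0(k) = [\ZZ, ME] \]
is onto. Lift an isomorphism $\ZZ \to ME$ to a map $S \to E$. Its cone is compact and
has zero motive, so it vanishes.
\end{proof}

\section{Orderable Fields and Real Motives}
\label{sec:real}

Let $k$ have characteristic zero. The category $\DM_W(k, \ZZ[1/2])$ of Witt motives
\cite[Section 4]{alp} consists of the $\Aone$-local complexes $Q$ of sheaves of
$\ul W[1/2]$-modules for which multiplication by $\langle t\rangle - 1$ is an
equivalence from $Q$ to its $\Gm$-loops. Such a complex defines a $\Gm$-spectrum
$(Q, Q, \dots)$. This construction is right adjoint to the Witt motive functor
$M_W: \SH(k) \to \DM_W(k, \ZZ[1/2])$.

Let $\sigma$ be an ordering of $k$, with real closure $k_\sigma$. The \emph{real
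motive} $M_\sigma[1/2](E)$ is defined in \cite[Section 5]{bachmann} as the image of
$M_W(E_{k_\sigma})$ under an equivalence
$\DM_W(k_\sigma, \ZZ[1/2]) \simeq D(\ZZ[1/2])$. Its vanishing therefore just means
that $M_W(E_{k_\sigma}) \simeq 0$, and this is the form in which we use it. We do not
reprove that equivalence, nor the comparison with the homology of real points.

The next result is \cite[Theorem 33]{bachmann}. The first step of the proof is an
idea of Bondarko (see \cite[Lemma 19]{bachmann}). The use of traces in the last step
is suggested in \cite[Section 5, Remark 2]{bachmann}.

\begin{thm}[Conservativity II] \label{thm:II}
Suppose that $k$ has characteristic zero and $c = \cd_2(k(\sqrt{-1})) < \infty$. Let
$E \in \SH(k)$ be connective and slice-connective. If $ME \simeq 0$, and
$M_\sigma[1/2](E) \simeq 0$ for every ordering $\sigma$ of $k$, then $E \simeq 0$.
\end{thm}
\begin{proof}
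\emph{Inverting $2$.} If $I(L(\sqrt{-1}))^j = 0$, then $I(L)^j = 2I(L)^{j-1}$ in
$W(L)$ \cite[Corollary 35.27]{ekm}. Together with Lemma \ref{lemm:forms} for
$k(\sqrt{-1})$, this gives $I(L)^j \subset 4I(L)$ for $j > d(L) + c + 2$. The cone
$E/2$ is connective and slice-connective, its motive is zero, and its homotopy modules
are killed by $4$. By Proposition \ref{prop:hurewicz} and Corollary
\ref{corr:nakayama}, they vanish one after the other. So $2$ is invertible on $E$.

By shifting and induction, it remains to show that $F_* = \ul\pi_0(E)_*$ is zero when
$E \in \SH(k)_{\ge 0}$. We know that $F_* = \eta F_*$. The relation
$\eta(2 + \eta[-1]) = 0$ then shows that $\eta[-1]$ acts as $-2$, so $\eta$ is
invertible on $F_*$.

\emph{Passing to real closures.} The powers of $\eta$ identify every $F_r$ with
$F_0$. This is a sheaf of $\ul W[1/2]$-modules, and the bonding maps become
multiplication by $\eta[t] = \langle t\rangle - 1$. Thus $F_*$ is the spectrum
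attached to the Witt motive $F_0$, and the same holds over each $k_\sigma$. Since
$M_W(E_{k_\sigma}) \simeq 0$, adjunction gives $[E_{k_\sigma}, (F_*)_{k_\sigma}] = 0$.
Base change to $k_\sigma$ is $t$-exact, so this group is the endomorphism ring of
$(F_*)_{k_\sigma}$. Hence $(F_*)_{k_\sigma} = 0$ for all $\sigma$.

\emph{Returning to $k$.} Suppose that $0 \ne y \in F_0(X)$. Its annihilator lies in a
prime ideal $\mathfrak p$ of $W(k)[1/2]$. Every such prime is the preimage of a prime
of $\ZZ[1/2]$ under the signature $\sgn_\sigma$ of some ordering $\sigma$
\cite[Chapter 2, \S 7]{scharlau}. As $y$ vanishes over $k_\sigma$, it vanishes on
$X_l$ for some finite subextension $l/k$ of $k_\sigma$.

For $q \in GW(l)$, the trace form $\Tr_{l/k}(q) \in GW(k) = [S,S]$ factors as
$S \to \Sigma^\infty \Spec(l)_+ \xrightarrow{q} S$ \cite[Theorem 1.9 and Section
3]{hoyois}. Since $q \wedge y = q \cdot y|_{X_l} = 0$, it annihilates $y$, and so
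$\Tr_{l/k}(q) \in \mathfrak p$. Let $\tau_0, \dots, \tau_m$ be the orderings of $l$
extending $\sigma$; there is at least one, as $l \subset k_\sigma$. For
$1 \le i \le m$, choose $a_i \in l$ positive at $\tau_0$ and negative at $\tau_i$, and
take $q = \prod_{i=1}^m (1 + \langle a_i\rangle)$. Knebusch's trace formula
\cite[Chapter 3, Theorem 4.5]{scharlau} gives
\[ \sgn_\sigma \Tr_{l/k}(q) = \sum_{i=0}^m \sgn_{\tau_i}(q) = 2^m. \]
This is a unit of $\ZZ[1/2]$, contradicting $\Tr_{l/k}(q) \in \mathfrak p$. So
$F_0 = 0$, and therefore $F_* = 0$.
\end{proof}

\end{document}
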